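\documentclass[11pt]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\conv}{conv}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\V{\mathcal{V}}
\def\W{\mathcal{W}}
\def\fan{\Delta}

\begin{document}

\title[Stabilization of Monomial Maps by Modifications]
{On Stabilization of Monomial Maps by Modifications in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the monomial maps whose large iterates can be made $1$-stable and $(n-1)$-stable by refining an arbitrary $n$-dimensional fan. In every degree $2\le p\le n-2$ we show that stabilization can fail even for diagonal matrices: there is a smooth projective toric variety such that no iterate is $p$-stable on any of its modifications, toric or not.
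\end{abstract}

\maketitle

\section{Introduction}

A dominant rational selfmap $f$ of an $n$-dimensional projective manifold $X$ acts by pullback on $H^{p,p}(X)$. It is called \emph{$p$-stable} if $(f^k)^*=(f^*)^k$ on this space for all $k\ge1$ \cite{S}. Following Lin \cite{L}, we say that $f$ is \emph{$p$-SS} if there is $k_0$ such that $(f^{k+l})^*=(f^k)^*(f^l)^*$ on $H^{p,p}(X)$ for all $k,l\ge k_0$. In that case $f^k$ is $p$-stable for every $k\ge k_0$. These notions make sense on complete varieties with quotient singularities. By a \emph{modification} of $X$ we mean such a variety $Y$ with a birational morphism $Y\to X$.

An $n\times n$ integer matrix $A=(a_{i,j})$ with $\det A\neq0$ defines the monomial map
\[
\textstyle f_A(z_1,\dots,z_n)=\bigl(\prod_j z_j^{a_{1,j}},\dots,\prod_j z_j^{a_{n,j}}\bigr),
\]
which acts rationally on every $n$-dimensional toric variety $X(\fan)$. One wants to stabilize $f_A$ on a modification of $X(\fan)$. Favre \cite{Fa} treated $n=2$. Jonsson and Wulcan \cite{JW} treated $p=1$ when the eigenvalues have distinct moduli, and raised the problem of weakening their hypotheses. Lin \cite[Theorem~1.1]{L} proved the following for $n=3$. If $A$ is diagonalizable and $\mu/\bar\mu$ is a root of unity for every eigenvalue $\mu$, then every fan has a simplicial refinement on which all large iterates of $f_A$ are $1$-stable and $2$-stable. In higher dimensions he obtained the same for $p=1$ and $p=n-1$ when, in addition, the eigenvalues have distinct moduli or have at most two moduli. For other $p$, Lin and Wulcan \cite{LW} constructed stable birational models, but these need not dominate a given variety.

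In this paper we determine the degrees in which Lin's theorem extends to dimension $n$. Consider the following conditions on $A$.
\begin{itemize}
\item[(R$_+$)] If $q\in\Q[x]$ is an irreducible factor of the characteristic polynomial of $A$, and $\mu$ has maximal modulus among the roots of $q$, then $\mu/\bar\mu$ is a root of unity.
\item[(R$_-$)] The same, with ``minimal'' in place of ``maximal''.
\end{itemize}

\begin{thm}\label{thm:main}
Let $n\ge2$ and $A\in M_n(\Z)$, $\det A\ne0$. The following are equivalent.
\begin{itemize}
\item[(a)] $A$ satisfies {\rm(R$_+$)}.
\item[(b)] Every fan in $\Z^n$ has a projective simplicial refinement on which $f_A$ is $1$-SS.
\item[(c)] Every complete toric variety of the torus $(\C^*)^n$ has a modification, toric or not, on which some iterate of $f_A$ is $1$-stable.
\end{itemize}
The same holds with {\rm(R$_-$)} in place of {\rm(R$_+$)} and degree $n-1$ in place of degree $1$. If $A$ satisfies both conditions, one refinement can be chosen on which $f_A$ is both $1$-SS and $(n-1)$-SS. If all powers of $A$ have minimal polynomial of degree $n$, these refinements can be chosen regular.
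\end{thm}

For $n=3$, the conditions (R$_+$) and (R$_-$) together are equivalent to Lin's condition on the eigenvalues. So that condition is necessary and sufficient, and diagonalizability is not needed. For $n\ge4$ they are weaker than his condition, as the companion matrix of $x^4-x-1$ shows. Passing to iterates cannot be avoided in general \cite[Example~6.3]{JW}.

The natural guess is that Lin's condition gives stability in all degrees. This is false in each of the remaining degrees. Let $\fan_0$ be the fan cut out by the hyperplanes $x_i=0$ and $x_i=\pm x_j$ in $\R^n$. The variety $X_0=X(\fan_0)$ is smooth and projective.

\begin{thm}\label{thm:obstruction}
Let $2\le p\le n-2$, and let $A=\diag(\mu_1,\dots,\mu_n)$, where the $\mu_i$ are nonzero integers with $|\mu_1|>|\mu_2|\ge|\mu_3|>|\mu_4|$. Then no iterate of $f_A$ is $p$-stable on any modification of $X_0$, toric or not.
\end{thm}

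An example is $(z_1,z_2,z_3,z_4)\mapsto(z_1^4,z_2^3,z_3^2,z_4)$. This map is a morphism of $(\P^1)^4$, and $X_0$ is a modification of $(\P^1)^4$. So stability can be lost by blowing up, and never be recovered by further blowups or by iteration. The earlier obstructions known to us that persist under iteration of a monomial map all come from an irrational rotation; see \cite{Fa,HP,BK,L,LW} and, more recently, \cite{Ng,Ku}.

In the intermediate degrees we also have two positive results. The first concerns modifications and the second concerns birational models.

\begin{thm}\label{thm:positive}
Let $A\in M_n(\Z)$ have eigenvalues $|\mu_1|\ge\dots\ge|\mu_n|>0$.
\begin{enumerate}
\item Suppose that the $\mu_i$ are distinct, that their Galois group acts transitively on the $p$-element sets of eigenvalues, and that $|\mu_p|>|\mu_{p+1}|$. Then $f_A$ is $p$-SS on every sufficiently fine projective simplicial fan. In particular, every fan has a regular projective refinement on which $f_A$ is $p$-SS for all such $p$ at once.
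\item If all $\mu_i$ are positive, then $f_A$ is $p$-stable for all $p$ on some projective simplicial toric variety. Hence the same holds for an iterate of $f_A$ whenever all $\mu_i/\bar\mu_i$ are roots of unity.
\end{enumerate}
\end{thm}

Part (2) extends \cite[Theorem~A]{LW}, in the case of positive eigenvalues, to repeated eigenvalues and Jordan blocks. Part (1) applies when the Galois group is $S_n$. Compared with Theorem~\ref{thm:obstruction}, it shows that the answer for $2\le p\le n-2$ depends on the arithmetic of the eigenvalues. We do not obtain a necessary and sufficient condition in these degrees.

Section~\ref{sec:toric} collects the toric tools. In section~\ref{sec:orbits} we study orbits of rational vectors, and we deduce Theorem~\ref{thm:main} in section~\ref{sec:proof_main}. Theorem~\ref{thm:obstruction} is proved in section~\ref{sec:obstruction} and Theorem~\ref{thm:positive} in section~\ref{sec:positive}.

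\section{Preliminaries on Toric Varieties}
\label{sec:toric}

\subsection{Fans and toric varieties}

Our reference is \cite{Fu}. Let $N=\Z^n$, with dual lattice $M$ and torus $T$. Cones are rational and polyhedral. A cone $\sigma$ of a fan determines an orbit $O_\sigma$ with closure $V(\sigma)$. A fan $\fan'$ \emph{refines} $\fan$ if every cone of $\fan$ is a union of cones of $\fan'$. Projective fans are complete by convention; they are the fans over the faces of rational polytopes with $0$ in the interior. Every fan has a regular projective refinement \cite[\S1.3]{JW}.

The next lemma is a variant of \cite[Lemma~1.1]{JW}, which is attributed there to Barvinok.

\begin{lem}\label{lem:incorporate}
Let $\fan$ be a projective fan and $K$ a cone contained in a cone of $\fan$. Then $\fan$ has a projective simplicial refinement in which $K$ is a union of cones, and whose rays are rays of $\fan$ or of $K$.
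\end{lem}

\begin{proof}
Let $\fan$ be the fan over the faces of $Q=\conv(y_1,\dots,y_s)$. If the numbers $t_i$ are close to $1$, the fan over the faces of $\conv(t_iy_i)$ refines $\fan$. Otherwise, along some sequence $t\to(1,\dots,1)$, a fixed set of the points $t_iy_i$ would lie on a facet $\{\ell_t=1\}$, while the corresponding $y_i$ lie in no common proper face of $Q$. The linear forms $\ell_t$ are bounded. A limit of them is $\le1$ on $Q$ and equals $1$ at these $y_i$, a contradiction.

Take for the $y_i$ the vertices of $Q$ and the points $w_j$ where the rays of $K$ meet $\partial Q$. Multiply only the $w_j$ by $1+\eta$, with $\eta>0$ small and rational. There is a linear form that is $\le1$ on $Q$ and equals $1$ at all $w_j$. On the new polytope it is maximal exactly on $\conv((1+\eta)w_j)$, so $K$ is a cone of the new fan. A second, generic, rescaling of the vertices makes the polytope simplicial.
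\end{proof}

\subsection{Monomial maps and conditions for stability}

Let $f$ be a dominant selfmap of $Y$, and let $\pi:\tilde Y\to Y$ be a smooth modification such that $g=f\circ\pi$ is a morphism. Then $f^*=\pi_*g^*$ and $f_*=g_*\pi^*$ are adjoint for the intersection pairing.

On a complete simplicial fan $\fan$, the map $f_A^*$ acts on support functions by composing with $A$ and interpolating linearly from the rays. This gives the following criterion \cite[\S2.4]{JW}.

\begin{lem}\label{lem:criterion}
Suppose that for each ray generator $v$ of $\fan$ there is $\sigma\in\fan$ such that $A^kv\in\sigma$ and $A^l\sigma$ lies in a cone of $\fan$. Then $(f_A^{k+l})^*=(f_A^k)^*(f_A^l)^*$ on $H^{1,1}(X(\fan))$.
\end{lem}

Put $A'=|\det A|\,A^{-1}$. By \cite[Proposition~3.1]{L}, the map $f_A^*$ on $H^{n-1,n-1}(X(\fan))$ is adjoint to $f_{A'}^*$ on $H^{1,1}(X(\fan))$. Thus $f_A$ is $(n-1)$-SS if and only if $f_{A'}$ is $1$-SS. Also, $A$ satisfies (R$_-$) if and only if $A'$ satisfies (R$_+$).

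\subsection{Classes of subtori}

Let $Y$ be a modification of a complete toric variety $X(\fan)$. It is isomorphic to $T$ over a dense open set $U\subset T$. Identify $\Lambda^nN$ with $\Z$. A nonzero decomposable $\omega\in\Lambda^dN_\Q$ determines a subspace $L=L_\omega\subset N_\R$ and a subtorus $T_L$. Write $\omega=t\omega_0$, where $\omega_0$ generates $\Lambda^d(L\cap N)$, and set
\[
z_Y(\omega)=|t|\cdot\bigl[\,\overline{U\cap gT_L}\,\bigr]\in H^{2(n-d)}(Y,\Q),\qquad g\in T\text{ general}.
\]
We say that $\fan$ \emph{resolves} $L$ if $L$ is an intersection of rational hyperplanes, each of which is a union of cones of $\fan$. We will use two standard facts about the closure of $gT_L$ in $X(\fan)$. It meets $O_\sigma$ only if $L$ meets the relative interior of $\sigma$. In that case the intersection is a single $T_L$-orbit.

\begin{lem}\label{lem:subtori}
Let $\omega,\omega'$ be decomposable of degrees $d$ and $n-d$, with subspaces $L,L'$.
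\begin{enumerate}
\item If $\fan$ resolves $L$, then $z_Y(\omega)\cdot z_Y(\omega')=|\omega\wedge\omega'|$, and
\[
f_A^*z_Y(\omega)=|\det A|\,z_Y(A^{-1}\omega),\qquad (f_A)_*z_Y(\omega)=z_Y(A\omega).
\]
\item Suppose that $L+L'+\R\sigma\ne N_\R$ for every nonzero $\sigma\in\fan$ whose relative interior meets both $L$ and $L'$. Then $z_Y(\omega)\cdot z_Y(\omega')=|\omega\wedge\omega'|$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The characters of $n-d$ hyperplanes cutting out $L$ define a morphism $Y\to(\P^1)^{n-d}$, and $z_Y(\omega)$ is a multiple of the class of a general fibre $F$. The preimage of $F$ under a given dominant morphism from a smooth variety is reduced and has no component in a given proper closed set. Likewise, $F$ meets the closure of a translate of $T_{L'}$ transversally and only in $U$. So all three quantities can be computed in $T$, where they are the stated lattice indices.

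(2) The hypothesis says that the images of $T_L$ and $T_{L'}$ do not generate $O_\sigma$. Hence the closures of general translates do not meet in the boundary of $X(\fan)$. Their intersection lies in $U$, is transversal, and is counted by the lattice index.
\end{proof}

For $Y=X(\fan)$ we have the displacement formula of Fulton and Sturmfels \cite[Lemma~3.4 of the arXiv version]{FS}. For $v\in N_\Q$ outside a finite union of proper subspaces,
\begin{equation}\label{eq:displace}
z_{X(\fan)}(\omega)=\sum_{\substack{\tau\in\fan,\ \dim\tau=n-d\\ \tau\cap(L_\omega+v)\ne\emptyset}}|\omega\wedge[\tau]|\;[V(\tau)],
\end{equation}
where $[\tau]$ is the wedge product of a basis of $N\cap\R\tau$.

Finally, we need the good compactification theorem \cite{DP}, \cite[Theorem~1.2 and Proposition~2.5]{Te}. Given a closed subvariety $S$ of a torus, every complete fan has a regular projective refinement such that the closure of $S$ meets each orbit of codimension $j$ in dimension at most $\dim S-j$.

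\section{Orbits of Rational Vectors}
\label{sec:orbits}

As in \cite{Fa,JW}, we look for cones that attract the rays of the fan. When eigenvalues are repeated there may be infinitely many invariant subspaces, so we work inside finitely many cyclic ones.

Call $B\in GL_n(\Q)$ a \emph{Perron matrix} if every irreducible factor $q$ of its characteristic polynomial has a positive root $\lambda_q$ which is larger than the moduli of the other roots of $q$. We call the $\lambda_q$ the \emph{Perron roots}. If $A$ satisfies (R$_+$), then $A^r$ is a Perron matrix for all sufficiently divisible $r$. Throughout this section $B$ is a Perron matrix.

\subsection{Eventual signs}

For $v\in N_\Q$ let $Z(v)=\Q[B]v$, and let $\chi_v$ be the minimal polynomial of $B$ on $Z(v)$. For $m\in M_\Q$ we can write
\[
m(B^kv)=\sum_{\chi_v(\nu)=0}c_\nu(k)\,\nu^k
\]
with unique polynomials $c_\nu$. Conjugate roots $\nu$ have conjugate $c_\nu$. Hence the sequence either vanishes identically or is asymptotic to $c\,k^j\lambda^k$ with $c\ne0$. Here $\lambda$ is the largest Perron root with $c_\lambda\ne0$, and $c\,k^j$ is the leading term of $c_\lambda$. In particular, the sign of the sequence is eventually constant.

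Replacing $v$ by $g(B)v$, where $g\in\Q[x]$, applies $g$ of the shift operator to the sequence. This has the following effect.
\begin{itemize}
\item[($*$)] If $g$ vanishes to order $e$ at a Perron root $\lambda$, then $c_\lambda$ becomes zero when $e>\deg c_\lambda$. Otherwise its degree drops by $e$, and its leading coefficient is multiplied by a positive multiple of $g^{(e)}(\lambda)$.
\end{itemize}

Put
\[
P(v)=\{m\in M_\Q : m(B^kv)\ge0\text{ for all large }k\},
\]
and write $w\preceq v$ if $P(v)\subseteq P(w)$. Equivalently, every cone that contains $B^kv$ for all large $k$ also contains $B^kw$ for all large $k$. The relation is transitive, and the set of $w\preceq v$ is closed under nonnegative rational combinations.

\begin{lem}\label{lem:finite}
Only finitely many sets $P(w)$ occur for $w\in Z(v)$.
\end{lem}

\begin{proof}
Write $w=g(B)v$ with $g\neq0$. All $c_\lambda$ have degree less than $n$. By ($*$), the set $P(w)$ is determined by the numbers $\min(e,n)$ and the signs of $g^{(e)}(\lambda)$, where $\lambda$ runs over the Perron roots and $e$ is the order of $g$ at $\lambda$.
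\end{proof}

\begin{lem}\label{lem:cone}
For every $v\in N_\Q$ there is a cone $K$, generated by vectors $w\in Z(v)$ with $w\preceq v$, that contains $B^kv$ for all large $k$.
\end{lem}

\begin{proof}
We use induction on $\dim Z(v)$, the case $v=0$ being trivial. Let $q$ be the monic irreducible factor of $\chi_v$ with the smallest Perron root $\lambda=\lambda_q$. Then $q'(\lambda)>0$, and $q(\nu)>0$ for every other Perron root $\nu$ of $\chi_v$. Put $v'=q(B)v$, $Z=Z(v)$ and $Z'=Z(v')$, so that $Z/Z'\cong\Q[x]/(q)$.

Let $m\in M_\Q$ be nonzero on $Z'$. The sequence $m(B^kv)$ cannot be asymptotic to $c\lambda^k$. If it were, it would involve only the roots of $q$, with constant coefficients, and $m(B^kv')$ would vanish identically. Together with ($*$), this gives
\begin{equation}\label{eq:growth}
|m(B^kv)|/\lambda^k\to\infty,\quad\text{and $m(B^kv)$, $m(B^kv')$ have the same eventual sign.}
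\end{equation}
In particular $v'\preceq v$. Let $K'\subset Z'_\R$ be the cone given by induction for $v'$.

In $(Z/Z')_\R\cong\R[x]/(q)$, the classes of $\lambda^{-k}B^kv$ converge to a vector $u$. The linear form $g\mapsto g(\lambda)$ equals $1$ at $u$. So we can choose $g_1,\dots,g_d\in\Q[x]$ with $g_i(\lambda)>0$, whose classes form a basis of $\Q[x]/(q)$ in which $u$ has positive coordinates. After adding a large multiple of $q$ to each $g_i$, we have $g_i(\nu)>0$ for all Perron roots $\nu$ of $\chi_v$. By ($*$), the vectors $w_i=g_i(B)v$ satisfy $P(w_i)=P(v)$. Set $K=K'+\sum\R_+w_i$.

Write $B^kv=\sum a_i(k)w_i+y_k$ with $y_k\in Z'$. Each $a_i(k)/\lambda^k$ has a positive limit. The cone $K'$ is cut out in $Z'_\R$ by finitely many inequalities $m\ge0$, with $m\in M_\Q$ nonzero on $Z'$. For such $m$, the sequence $m(B^kv')$ is eventually nonnegative and is not identically zero, so it is eventually positive. By \eqref{eq:growth}, $m(y_k)>0$ for large $k$. Thus $y_k\in K'$ and $B^kv\in K$ for large $k$.
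\end{proof}

\subsection{Adapted fans}

Let $\fan$ be a complete fan. For large $k$, the vectors $B^kv$ lie in the relative interior of a single cone $\sigma_\fan(v)\in\fan$, which depends only on $P(v)$. We say that $\fan$ is \emph{$B$-adapted to $v$} if $w\preceq v$ for every rational $w\in\sigma_\fan(v)$. This property also depends only on $P(v)$. It passes to all refinements of $\fan$, since refining can only shrink $\sigma_\fan(v)$.

\begin{prop}\label{prop:adapted}
Let $\V\subseteq N_\Q$ be a finite union of subspaces of the form $Z(v)$, and let $\fan$ be a projective fan whose ray generators lie in $\V$. Then $\fan$ has a projective simplicial refinement whose ray generators lie in $\V$ and which is $B$-adapted to every $v\in\V$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:finite}, it suffices to treat finitely many $v\in\V$, and we can do so one at a time. Take $K$ from Lemma~\ref{lem:cone} and apply Lemma~\ref{lem:incorporate} to $K\cap\sigma_\fan(v)$. The new rays are generated by vectors of $Z(v)\subseteq\V$. In the new fan $\fan'$, the cone $K\cap\sigma_\fan(v)$ is a union of cones and contains $B^kv$ for large $k$. Hence $\sigma_{\fan'}(v)\subseteq K$, and $\fan'$ is $B$-adapted to $v$.
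\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof_main}

\subsection{Sufficiency}

Assume (R$_+$), and choose $r$ such that $B=A^r$ is a Perron matrix. We may assume that the given fan $\fan$ is projective. Let $\V$ be the union of the spaces $Z(A^jv)$, where $v$ runs over the ray generators of $\fan$ and $0\le j<r$. Since $BZ(v)=Z(v)$, we have $A\V=\V$. Let $\fan'$ be given by Proposition~\ref{prop:adapted}, and write $\sigma(\cdot)=\sigma_{\fan'}(\cdot)$.

Let $v$ be a ray generator of $\fan'$, let $0\le i,j<r$, and let $w$ be a ray generator of $\sigma(A^jv)$. Since $A^jv\in\V$, we have $w\preceq A^jv$. Since $A$ commutes with $B$, it follows that $A^iw\preceq A^{i+j}v$. So for all large $a$ and $b$,
\[
A^{ar+j}v\in\sigma(A^jv)\qquad\text{and}\qquad A^{br+i}w\in\sigma(A^{i+j}v).
\]
There are only finitely many choices of $v,i,j,w$. Hence there is $k_0$ such that, whenever $k=ar+j$ and $l=br+i$ are at least $k_0$, we have
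\[
A^kv\in\sigma(A^jv)\qquad\text{and}\qquad A^l\sigma(A^jv)\subseteq\sigma(A^{i+j}v)
\]
for all ray generators $v$. By Lemma~\ref{lem:criterion}, $f_A$ is $1$-SS on $X(\fan')$. This proves (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is clear. Applying this to $A'$ gives the corresponding implications in degree $n-1$.

The argument used only that $\fan'$ is simplicial, has its ray generators in $\V$, and is $B$-adapted to all of $\V$. Suppose both (R$_+$) and (R$_-$) hold, and choose $r$ such that $B'=(A')^r$ is also a Perron matrix. The matrices $B$ and $B'$ have the same cyclic subspaces, and $A'\V=\V$. So we may apply Proposition~\ref{prop:adapted} first for $B$ and then for $B'$. On the resulting fan both $f_A$ and $f_{A'}$ are $1$-SS, as required.

If the minimal polynomial of $B$ has degree $n$, then $N_\Q=Z(v_0)$ for some $v_0$, and we may take $\V=N_\Q$. Then any regular projective refinement of $\fan'$ works as well.

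\subsection{Necessity}

We use the linear recurrence argument of \cite{HP,BK}. Suppose (R$_+$) fails for the factor $q$ and its root $\mu=|\mu|e^{i\theta}$, so that $\theta/\pi\notin\Q$. Choose $0\neq v\in N$ with $q(A)v=0$. Then $v=\sum v_\nu$ is a sum of nonzero eigenvectors, one for each root $\nu$ of $q$. There is a real linear form equal to $1$ on $v_\mu$ and $v_{\bar\mu}$ and to $0$ on the other $v_\nu$. A close rational approximation $m$ satisfies
\[
\bigl|\,|\mu|^{-k}m(A^kv)-2\cos k\theta\,\bigr|<\tfrac12\qquad\text{for all }k\ge0 .
\]
So $m(A^kv)$ takes both signs infinitely often on every infinite arithmetic progression.

Take a complete fan that resolves $\R v$ and $\ker m$, and let $Y$ be a modification of its toric variety. Choose $\omega$ with $|\omega\wedge x|=|m(x)|$ for all $x$. By Lemma~\ref{lem:subtori}(1),
\[
(f_A^k)^*z_Y(\omega)\cdot z_Y(v)=z_Y(\omega)\cdot z_Y(A^kv)=|m(A^kv)|.
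\]
If $f_A^a$ were $1$-stable on $Y$, the sequence $j\mapsto|m(A^{aj}v)|-m(A^{aj}v)$ would satisfy a linear recurrence. It has infinitely many zeros, so by the Skolem--Mahler--Lech theorem it would vanish on an infinite arithmetic progression. This is a contradiction, and (c)$\Rightarrow$(a) follows.

If (R$_-$) fails, choose $v$ and $m$ for $A'$ instead, and argue in the same way with
\[
(f_A^k)^*z_Y(v)\cdot z_Y(\omega)=|m((A')^kv)|.
\]
This completes the proof of Theorem~\ref{thm:main}.\qed

\section{The Obstruction in Intermediate Degrees}
\label{sec:obstruction}

Fix $2\le p\le n-2$ and a modification $\rho:Y\to X_0$. Split $\{5,\dots,n\}$ into sets $I$ and $J$ of sizes $p-2$ and $n-p-2$. Let $e_I$ and $e_J$ be the corresponding wedge products of standard basis vectors. Define
\[
\begin{split}
\omega(s,t)&=e_I\wedge(e_1+se_3)\wedge(e_2+te_4),\\
\omega'(s',t')&=e_J\wedge(e_2+s'e_1)\wedge(e_4+t'e_3).
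\end{split}
\]
Denote their subspaces by $L(s,t)$ and $L'(s',t')$. For rational parameters, denote their classes on $Y$ by $z(s,t)$ and $z'(s',t')$. A direct computation gives
\begin{equation}\label{eq:det}
|\omega(s,t)\wedge\omega'(s',t')|=|ss'-tt'|.
\end{equation}
Stability would force $z\cdot z'$ to equal this determinant along certain sequences of parameters tending to $0$. We will show that on every $Y$ the leading term of $z\cdot z'$ is $ss'+tt'$ instead.

Exchanging the indices $1$ and $4$ preserves $\fan_0$. It turns the family $\omega'$ into a family of the same form as $\omega$, with $J$ in place of $I$ and with the two parameters exchanged.

\subsection{Degenerate parameters}

For positive rational $s,t,s',t'$ put
\[
u=z(s,0)+z(0,t)-z(0,0),\qquad u'=z'(s',0)+z'(0,t')-z'(0,0).
\]

\begin{lem}\label{lem:degenerate}
We have $u\cdot u'=ss'+tt'$.
\end{lem}

\begin{proof}
We check the hypothesis of Lemma~\ref{lem:subtori}(2) for each of the nine products. Let $\sigma\in\fan_0$ be a nonzero cone whose relative interior meets both subspaces $L$ and $L'$. Then $\sigma$ lies in every coordinate hyperplane that contains $L$ or $L'$. Note also that $\pm e_2$ generate rays of $\fan_0$.
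\begin{itemize}
\item Let $L=L(0,*)$ and $L'=L'(*,0)$, where $*$ may be zero. Then $L$, $L'$ and $\sigma$ all lie in $\{x_3=0\}$.
\item Let $L=L(*,0)$ and $L'=L'(0,*)$. Then $\sigma\subset\langle e_2,e_3\rangle$, and this plane meets $L$ in $\R e_2$. So $\R\sigma=\R e_2\subset L\cap L'$, and $L+L'+\R\sigma\ne N_\R$.
\item Let $L=L(s,0)$ and $L'=L'(s',0)$. Then $\sigma\subset\langle e_1,e_2\rangle$, and this plane meets $L$ in $\R e_2$. Since $e_2\notin L'$, there is no such $\sigma$.
\item Let $L=L(0,t)$ and $L'=L'(0,t')$. Then $\sigma\subset\langle e_2,e_4\rangle$, and this plane meets $L'$ in $\R e_2$. Since $e_2\notin L$, there is no such $\sigma$.
\end{itemize}
So each product is given by \eqref{eq:det}. It is $0$ in the first two cases, $ss'$ in the third, and $tt'$ in the fourth.
\end{proof}

\subsection{Small parameters}

Let $W\subset X_0$ be the union of the $V(\sigma)$ over the cones $\sigma\in\fan_0$ that contain both a vector with $|x_1|>|x_4|$ and a vector with $x_3\ne0$. Define $W'$ in the same way, with $|x_4|>|x_1|$. Let $\W\subset H^{2(n-p)}(Y,\R)$ be the span of the classes of algebraic cycles supported on $\rho^{-1}(W)$. Define $\W'\subset H^{2p}(Y,\R)$ likewise from $W'$.

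No cone of $\fan_0$ meets both $\{|x_1|>|x_4|\}$ and $\{|x_4|>|x_1|\}$, so $W\cap W'=\emptyset$. Each subspace occurring in $u'$ lies in $\{x_3=0\}$ or in $\{x_1=0\}$, so the closures of the corresponding translated subtori miss $W$. By symmetry, those occurring in $u$ miss $W'$. Hence
\begin{equation}\label{eq:orthogonal}
\W\cdot\W'=0,\qquad \W\cdot u'=0,\qquad u\cdot\W'=0 .
\end{equation}

\begin{lem}\label{lem:biaffine}
There are $c>0$ and classes $\eta,\eta'$ such that, for all rational parameters in $(0,c)$,
\[
z(s,t)-u-st\,\eta\in\W,\qquad z'(s',t')-u'-s't'\eta'\in\W'.
\]
\end{lem}

\begin{proof}
By symmetry it suffices to treat $z$. Call a polynomial \emph{biaffine} if it has the form $a_0+a_1s+a_2t+a_3st$. It is enough to show that $z(s,t)$ modulo $\W$ is biaffine on the rational points of $[0,c)^2$.

\emph{Step 1: reduction to a toric variety.} By Chow's lemma there is a birational morphism $Y_1\to Y$ with $Y_1\subset\P^r$ projective and not contained in a coordinate hyperplane. Then $Y_1$ is a closed subvariety of $X_0\times\P^r$ that meets the torus $\hat T=T\times(\C^*)^r$. By the good compactification theorem, there is a smooth projective toric modification $\hat X=X(\hat\fan)$ of $X_0\times\P^r$ such that the strict transform $\hat Y$ of $Y_1$ satisfies
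\[
\dim(\hat Y\cap O)\le\dim O-r\qquad\text{for every orbit }O.
\]
For a cohomology class $\gamma$ on $\hat X$, let $\Theta(\gamma)$ be the pushforward to $Y$ of $\gamma\cap[\hat Y]$.

Let $\kappa:N_\R\oplus\R^r\to N_\R$ be the projection. Put $\hat L(s,t)=\kappa^{-1}L(s,t)$ and $\hat\omega=\omega\wedge e_{n+1}\wedge\dots\wedge e_{n+r}$. Let $S\subset\hat X$ be the closure of a general translate of the subtorus of $\hat L(s,t)$; it has dimension $p+r$. Kleiman's transversality theorem \cite{Kl}, applied in a boundary orbit $O$, gives
\[
\dim(S\cap\hat Y\cap O)\le\dim(S\cap O)-r<p .
\]
In $\hat T$, the intersection $S\cap\hat Y$ is generically transversal, and none of its components lies in a given proper closed subset of $\hat Y$. Therefore $z(s,t)=\Theta(z_{\hat X}(\hat\omega(s,t)))$.

For $\tau\in\hat\fan$ of dimension $n-p$, put
\[
D_\tau(s,t)=\hat\omega(s,t)\wedge[\tau]=\pm\,\omega(s,t)\wedge\kappa[\tau]=a_0+a_1s+a_2t+a_3st .
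\]
By \eqref{eq:displace}, for general $v$,
\begin{equation}\label{eq:sum}
z(s,t)=\sum_{\tau\cap(\hat L(s,t)+v)\ne\emptyset}|D_\tau(s,t)|\;\Theta[V(\tau)].
\end{equation}

\emph{Step 2: the cones that can change the formula.} Choose $c>0$ so small that the following hold for every $\tau$.
\begin{itemize}
\item If $D_\tau\not\equiv0$ has a zero in $(0,c)^2$, then $a_0=0$ and $a_1a_2\ne0$.
\item If $\tau\cap\hat L(s,t)\ne\{0\}$ for some $(s,t)\in[0,c]^2$, then $\tau\cap\hat L(0,0)\ne\{0\}$.
\end{itemize}
Suppose that $D_\tau\not\equiv0$ and that $\tau\cap\hat L(s,t)\neq\{0\}$ for some $(s,t)\in(0,c)^2$. We claim that $\Theta[V(\tau)]\in\W$.

Indeed, $D_\tau$ vanishes at that point, so $a_0=0$ and $a_1a_2\ne0$. Since $D_\tau\not\equiv0$, the map $\kappa$ is injective on $\R\tau$. So $\kappa(\tau)$ contains a nonzero vector $w\in L(0,0)$, and $w_4=0$. If $w_1=0$, then $w\in L(s,0)$ for all $s$, which forces $a_1=0$. Hence $|w_1|>|w_4|$. If $\kappa(\tau)\subset\{x_3=0\}$, then $D_\tau(0,t)\equiv0$, because $L(0,t)$ lies in the same hyperplane; this forces $a_2=0$. Thus $\kappa(\tau)$ also contains a vector with $x_3\ne0$. It follows that $V(\tau)$ maps into $W$, which proves the claim.

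\emph{Step 3: conclusion.} Fix a real point $\xi_0\in[0,c)^2$. Choose $v_0$ outside all proper subspaces of the form $\hat L(\xi_0)+\R\sigma$, $\sigma\in\hat\fan$. Apply \eqref{eq:sum} at rational points $\xi=(s,t)$ near $\xi_0$, with general $v$ near $v_0$.

If $D_\tau(\xi_0)\ne0$, then $\hat L(\xi_0)+v_0$ meets $\R\tau$ transversally, at a point not on the boundary of $\tau$. So whether $\tau$ occurs in \eqref{eq:sum} does not depend on $(\xi,v)$, and its term is biaffine near $\xi_0$. All other terms tend to $0$ as $\xi\to\xi_0$. In particular, $z$ is continuous on the rational points of $[0,c)^2$.

Now let $\xi_0\in(0,c)^2$, and consider $\tau$ with $D_\tau(\xi_0)=0$ and $D_\tau\not\equiv0$. If $\tau\cap\hat L(\xi_0)\ne\{0\}$, its term lies in $\W$ by Step 2. If $\tau\cap\hat L(\xi_0)=\{0\}$, then $\tau$ does not occur for $(\xi,v)$ near $(\xi_0,v_0)$. For otherwise we would find points $y_i\in\tau\cap(\hat L(\xi_i)+v_i)$ with $(\xi_i,v_i)\to(\xi_0,v_0)$. A bounded subsequence would put $v_0$ in the proper subspace $\hat L(\xi_0)+\R\tau$. An unbounded one would give a unit vector in $\tau\cap\hat L(\xi_0)$.

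So near each point of $(0,c)^2$, the function $z$ modulo $\W$ agrees with a biaffine polynomial at the rational points. By connectedness this is a single polynomial, and by continuity the agreement extends to the rational points of $[0,c)^2$.
\end{proof}

Combining Lemmas~\ref{lem:degenerate} and~\ref{lem:biaffine} with \eqref{eq:orthogonal}, we obtain, for rational parameters in $(0,c)$,
\begin{equation}\label{eq:permanent}
z(s,t)\cdot z'(s',t')=ss'+tt'+st\,G(s',t')+s't'F(s,t),
\end{equation}
where $G(s',t')=\eta\cdot z'(s',t')$ and $F(s,t)=(z(s,t)-st\,\eta)\cdot\eta'$.

\subsection{Proof of Theorem~\ref{thm:obstruction}}

Suppose that some iterate of $f_A$ is $p$-stable on $Y$. Replacing $A$ by an even power, we may assume that $f=f_A$ is $p$-stable and that all $\mu_i$ are positive. Put $\omega=\omega(1,1)$ and $\omega'=\omega'(1,1)$. The fan $\fan_0$ resolves both of their subspaces. By Lemma~\ref{lem:subtori}(1),
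\[
\begin{split}
(f^{k+l})^*z_Y(\omega')\cdot z_Y(\omega)&=(\det A)^k\,|A^{-k}\omega'\wedge A^l\omega|,\\
(f^l)^*(f^k)^*z_Y(\omega')\cdot z_Y(\omega)&=(\det A)^k\,z_Y(A^{-k}\omega')\cdot z_Y(A^l\omega).
\end{split}
\]
Up to positive factors, $A^l\omega=\omega(s_l,t_l)$ and $A^{-k}\omega'=\omega'(s'_k,t'_k)$, where
\[
s_l=(\mu_3/\mu_1)^l,\quad t_l=(\mu_4/\mu_2)^l,\quad s'_k=(\mu_2/\mu_1)^k,\quad t'_k=(\mu_4/\mu_3)^k .
\]
All four sequences decrease strictly to $0$. By stability and \eqref{eq:det},
\[
z(s_l,t_l)\cdot z'(s'_k,t'_k)=|s_ls'_k-t_lt'_k| .
\]
Comparing with \eqref{eq:permanent}, we get for all large $k$ and $l$
\[
2\min(s_ls'_k,\,t_lt'_k)+s_lt_l\,G(s'_k,t'_k)+s'_kt'_k\,F(s_l,t_l)=0 .
\]
The ratio $s_ls'_k/(t_lt'_k)$ equals $(\mu_2\mu_3/\mu_1\mu_4)^{k+l}$, so the minimum is always attained by the same term. Divide by $s_lt_ls'_kt'_k$. We find that either $t_l^{-1}(t'_k)^{-1}$ or $s_l^{-1}(s'_k)^{-1}$ is the sum of a function of $k$ and a function of $l$. Its mixed second difference in $(k,l)$ must then vanish. But that difference is
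\[
(t_{l+1}^{-1}-t_l^{-1})\bigl((t'_{k+1})^{-1}-(t'_k)^{-1}\bigr)\quad\text{or}\quad(s_{l+1}^{-1}-s_l^{-1})\bigl((s'_{k+1})^{-1}-(s'_k)^{-1}\bigr),
\]
and both are positive. This contradiction proves the theorem.\qed

\section{Proof of Theorem~\ref{thm:positive}}
\label{sec:positive}

\subsection{Part (1): a large Galois group}

Let $E^+$ and $E^-$ be the real invariant subspaces belonging to $\mu_1,\dots,\mu_p$ and to $\mu_{p+1},\dots,\mu_n$. Expand a nonzero element of $\Lambda^pN_\Q$ in the wedge products of eigenvectors. The Galois group permutes the lines spanned by these products transitively, so no coefficient vanishes. Hence every rational $p$-plane meets $E^-$ only at $0$. Similarly, every rational $(n-p)$-plane meets $E^+$ only at $0$.

Let $3\varepsilon$ be the smallest angle between $E^+$ and $E^-$. Let $C^\pm$ be the set of nonzero vectors at an angle less than $\varepsilon$ from $E^\pm$. Let $\fan$ be a projective simplicial fan whose cones have angular diameter less than $\varepsilon$; this is what we mean by sufficiently fine. No cone of $\fan$ meets both $C^+$ and $C^-$. Since $|\mu_p|>|\mu_{p+1}|$, there is $k_0$ such that for $k\ge k_0$ and $\sigma\in\fan$,
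\[
A^k(\sigma\setminus0)\subset C^+\ \text{ if }\dim\sigma\le p,\qquad A^{-k}(\sigma\setminus0)\subset C^-\ \text{ if }\dim\sigma\le n-p .
\]

Fix $k,l\ge k_0$ and write $f=f_A$, $X=X(\fan)$. Let $S$ and $S'$ be general complete intersections of $p$ and of $n-p$ very ample divisors. Their classes $\alpha$ and $\beta$ span $H^{2p}(X)$ and $H^{2(n-p)}(X)$ as the divisors vary.

Choose a smooth toric modification $\pi$ such that $g=f^k\circ\pi$ is a morphism. By Bertini's theorem, $g^{-1}(S)$ is reduced and has no component in the boundary. So $(f^k)^*\alpha$ is represented by $\pi(g^{-1}(S))$, which is the closure of $f^{-k}(S\cap T)$. Now $S$ misses all $O_\sigma$ with $\dim\sigma>n-p$. Hence if $g^{-1}(S)$ meets a boundary orbit $O_\tau$, then $A^k\tau$ lies in a cone of dimension at most $n-p$, and so $\tau\setminus0\subset C^-$. Thus our representative of $(f^k)^*\alpha$ meets the boundary of $X$ only in orbits whose cones meet $C^-$.

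In the same way, $(f^l)_*\beta$ is represented by the closure of the cycle $(f^l)_*(S'\cap T)$. It meets the boundary only in orbits whose cones meet $C^+$. So the two cycles intersect only in $T$, where $f^l$ is a finite covering. It follows that
\[
(f^l)^*(f^k)^*\alpha\cdot\beta=(f^k)^*\alpha\cdot(f^l)_*\beta=\#\bigl(f^{-k-l}(S\cap T)\cap S'\bigr)=(f^{k+l})^*\alpha\cdot\beta .
\]
Hence $f$ is $p$-SS on $X$. Every fan has regular projective refinements with arbitrarily small cones, which gives the last assertion of (1).

\subsection{Part (2): positive eigenvalues}

We use the strategy of Lin and Wulcan. They show \cite[Lemma~3.2]{LW} that if all $p\times p$ minors of $A$ in some basis of $N_\Q$ are nonnegative, then $f_A$ is $p$-stable on the projective simplicial toric variety given by the orthants of that basis. So it suffices to conjugate $A$ over $\Q$ to a matrix all of whose minors are nonnegative.

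Let $q$ be a monic irreducible factor of the characteristic polynomial, of degree $d$. Its roots are real and simple. So Sturm's algorithm, applied to $q_d=q$ and $q_{d-1}=q'/d$, yields monic polynomials $q_j\in\Q[x]$ of degree $j$ with
\[
q_{j+1}=(x-a_j)q_j-b_jq_{j-1}\quad(1\le j<d),\qquad b_j>0,\qquad q_1=x-a_0 .
\]
Let $J_q$ be the tridiagonal matrix with diagonal entries $a_j$, subdiagonal entries $b_j$ and superdiagonal entries $1$. Its characteristic polynomial is $q$. A diagonal conjugation makes it symmetric, hence positive definite, so its principal minors are positive.

Place $e$ copies of $J_q$ along the diagonal, and put $1$ in the $e-1$ empty superdiagonal positions. The result is tridiagonal and has positive principal minors. Its superdiagonal has no zero, so it is cyclic, with characteristic polynomial $q^e$. By the rational canonical form, $A$ is conjugate over $\Q$ to a direct sum of such matrices. This sum is tridiagonal, with nonnegative entries and positive principal minors. Every nonzero minor of a tridiagonal matrix is a product of off-diagonal entries and principal minors \cite{GK}. So all minors are nonnegative, and the proof is complete.\qed

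\begin{thebibliography}{JW}

\bibitem[BK]{BK} E.~Bedford and K.~Kim, \emph{Linear recurrences in the degree sequences of monomial mappings}, Ergodic Theory Dynam. Systems \textbf{28} (2008).

\bibitem[DP]{DP} C.~De Concini and C.~Procesi, \emph{Complete symmetric varieties II: Intersection theory}, Adv. Stud. Pure Math. \textbf{6} (1985).

\bibitem[Fa]{Fa} C.~Favre, \emph{Les applications monomiales en deux dimensions}, Michigan Math. J. \textbf{51} (2003).

\bibitem[Fu]{Fu} W.~Fulton, \emph{Introduction to toric varieties}, Princeton University Press, 1993.

\bibitem[FS]{FS} W.~Fulton and B.~Sturmfels, \emph{Intersection theory on toric varieties}, Topology \textbf{36} (1997); arXiv:alg-geom/9403002.

\bibitem[GK]{GK} F.~R.~Gantmacher and M.~G.~Krein, \emph{Oscillation matrices and kernels and small vibrations of mechanical systems}, AMS Chelsea, 2002.

\bibitem[HP]{HP} B.~Hasselblatt and J.~Propp, \emph{Degree-growth of monomial maps}, Ergodic Theory Dynam. Systems \textbf{27} (2007).

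\bibitem[JW]{JW} M.~Jonsson and E.~Wulcan, \emph{Stabilization of monomial maps}, Michigan Math. J. \textbf{60} (2011), 629--660; arXiv:1001.3938.

\bibitem[Kl]{Kl} S.~Kleiman, \emph{The transversality of a general translate}, Compositio Math. \textbf{28} (1974).

\bibitem[Ku]{Ku} A.~Kuznetsova, \emph{Regularization and algebraic stability of birational automorphisms}, arXiv:2610.02536.

\bibitem[L]{L} J.-L.~Lin, \emph{On degree growth and stabilization of three dimensional monomial maps}, arXiv:1204.6258.

\bibitem[LW]{LW} J.-L.~Lin and E.~Wulcan, \emph{Stabilization of monomial maps in higher codimension}, Ann. Inst. Fourier \textbf{64} (2014); arXiv:1206.4925.

\bibitem[Ng]{Ng} Q.-K.~Nguyen, \emph{On the generating series of the degree sequence}, arXiv:2510.06142.

\bibitem[S]{S} N.~Sibony, \emph{Dynamique des applications rationnelles de $\P^k$}, Panor. Synth\`eses \textbf{8}, Soc. Math. France, 1999.

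\bibitem[Te]{Te} J.~Tevelev, \emph{Compactifications of subvarieties of tori}, Amer. J. Math. \textbf{129} (2007), 1087--1104; arXiv:math/0412329.

\end{thebibliography}

\end{document}
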